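\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\TCBA}{TCBA}
\DeclareMathOperator{\TMCP}{TMCP}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp doubling inequality for chronological diamonds}
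\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the doubling inequality for chronological diamonds. In a globally hyperbolic, regular measured Lorentzian length space with timelike curvature globally bounded above by $0$ and with the $\TMCP^e(0,N)$-condition in both time directions, $N\geq 2$, enlarging a diamond by a factor $\rho$ multiplies its measure by at most $\rho^{2N}-(\rho^2-1)^N$, and equality can occur for every $\rho$. For general curvature bounds the same holds up to an explicit factor, on the whole range of diameters $<D_k$. No non-branching assumption is made. We deduce that the causal diamonds of these spaces are precompact in the sense of Minguzzi--Suhr, and we show that they need not admit $\eps$-nets of uniformly bounded cardinality in the sense of Mondino--S\"amann.
\bigskip

\noindent
\emph{Keywords:} Lorentzian length spaces, curvature bounds, doubling measures, Bishop--Gromov inequality, Gromov's compactness
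\medskip

\noindent
\emph{MSC2020:} 53C23, 51K10, 53C50, 53B30
\end{abstract}

\maketitle

\section{Introduction}

On a metric measure space with non-negative Ricci curvature and dimension at most $N$, the Bishop--Gromov inequality says that enlarging a ball by a factor $\rho$ multiplies its measure by at most $\rho^N$. This bound is sharp, and the doubling property it provides is the source of Gromov's compactness theorem.

In the Lorentzian length spaces of Kunzinger--S\"amann \cite{KS}, the natural substitutes for balls are the chronological diamonds $I(x,y)$. Che--Gieger--S\"amann \cite[Theorem~1.1]{CGS} recently proved the first doubling inequality for diamonds under curvature bounds. They assume the timelike measure contraction property $\TMCP^e(K,N)$ of Cavalletti--Mondino \cite{CM}, a global upper bound $k$ on the timelike sectional curvature, and that the space is timelike non-branching. They conclude that $\mfm(I_2)\leq C(k,K,N,\rho,\Lambda)\,\mfm(I_1)$ whenever $I_1\subset I_2$ and $\diam^\tau(I_2)\leq\min(\Lambda,\rho\diam^\tau(I_1))$, provided that $\Lambda<D_k/2$. Here $D_k=\pi/\sqrt{-k}$ if $k<0$ and $D_k=\infty$ otherwise. For $k=K=0$ their argument gives $\rho^{2N}$ if one keeps track of the ratios, and they obtain the sharp value $\rho^N$ when all four vertices lie on one geodesic.

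Our main result determines the optimal constant for arbitrary nested diamonds, extends the range to $\Lambda<D_k$, and removes the non-branching assumption. For $k,K\in\RR$ and $N>1$, let $\calX(k,K,N)$ be the class of globally hyperbolic, regular measured Lorentzian length spaces that satisfy the global $\TCBA(k)$-condition and, together with their causally reversed structure, the $\TMCP^e(K,N)$-condition. For $\rho\geq1$ put
\[
F_N(\rho):=\begin{cases}\rho^{2N}-(\rho^2-1)^N,& N\geq 2,\\ \rho^N,&1<N<2.\end{cases}
\]

\begin{theorem}\label{thm:main1}
Let $X\in\calX(k,K,N)$, $0<\Lambda<D_k$ and $\rho\geq1$. If $I_1\subset I_2$ are non-empty chronological diamonds in $X$ with $\diam^\tau(I_2)\leq\min(\Lambda,\rho\diam^\tau(I_1))$, then
\[
\mfm(I_2)\leq C\,F_N(\rho)\,\mfm(I_1).
\]
Here $C=C(k,K,N,\Lambda)$ is given by \eqref{eq:constant} and does not depend on $\rho$. It equals $1$ if $k,K\geq0$, and in general it tends to $1$ as $\Lambda\to0$. For $k=K=0$, the constant $F_N(\rho)$ is the best possible for every $N>1$ and every $\rho\geq1$.
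\end{theorem}

For $N\geq2$ we have $F_N(\rho)\sim N\rho^{2N-2}$ as $\rho\to\infty$. Thus for $k,K\leq 0$ the true growth exponent is $2N-2$, which for $N>2$ lies strictly between the aligned exponent $N$ and the exponent $2N$. We do not claim that the factor $C$ is optimal when $k<0$ or $K<0$. The range $\Lambda<D_k$ cannot be enlarged in general, and neither the upper curvature bound nor the assumption on the reversed structure can be dropped (Remark~\ref{rem:hypotheses}).

In \cite{CGS}, compactness is deduced from doubling for generalized cones, and the authors expect that this structural restriction can be removed. We show that the answer depends on the notion of convergence. For that of Minguzzi--Suhr \cite{MiS}, no further structure is needed.

\begin{theorem}\label{thm:main2}
Let $0<\Lambda<D_k$. Every sequence of causal diamonds $J(x_n,y_n)\subset X_n\in\calX(k,K,N)$ with $0<\tau(x_n,y_n)\leq\Lambda$ has a subsequence converging to a bounded Lorentzian metric space in the Gromov--Hausdorff distance of \cite{MiS}.
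\end{theorem}

The convergence of Mondino--S\"amann \cite{MoS} is built instead on \emph{$\eps$-nets}, that is, covers by causal diamonds of timelike diameter at most $\eps$. For generalized cones their cardinality is bounded in \cite[Theorem~1.3]{CGS}. There is no such bound in general.

\begin{theorem}\label{thm:main3}
For every $n\in\mathbb N$ there is a smooth weighted three-dimensional spacetime in $\calX(0,0,5)$ containing a chronological diamond of timelike diameter at most $8$, all of whose $\frac12$-nets have at least $n$ elements.
\end{theorem}

Other volume comparison results in Lorentzian signature concern sublevel sets of $\tau$ \cite{CM,McS}, light cones \cite{CCM,Gr}, or diamonds in smooth spacetimes \cite{BGS}. From \cite{CGS} we take the idea of contracting a diamond towards a vertex and following the contraction by triangle comparison. The sharp constant needs a further ingredient: an estimate for the flux of geodesics through the light cone of the \emph{other} vertex, in the spirit of the null area comparison of \cite{CCM,Gr}. Relating the criterion of \cite{MiS} to curvature bounds is listed as an open problem in \cite{MoS}. The spaces in Theorem~\ref{thm:main3} come from the Schwarzschild metric with small mass, a family that Gigli--Graf--McCann--Ohanyan--Woolgar--Zanardini \cite{GGMOWZ} used to disprove almost-splitting under Ricci bounds.

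\section{Preliminaries}

\subsection{Lorentzian length spaces}
We follow the terminology of \cite{KS,CGS}. In a globally hyperbolic Lorentzian length space, $\tau$ is finite and continuous, and any $x\ll y$ are joined by a distance realiser, or \emph{geodesic} \cite[Theorems~3.28 and 3.30]{KS}. By regularity it is timelike, and we parametrize it by $\tau$-arclength. The measure $\mfm$ is Radon with full support, so non-empty chronological diamonds have finite positive measure. Also $\diam^\tau(I(x,y))=\tau(x,y)$.

The global $\TCBA(k)$-condition with $k>0$ implies the one with $k=0$ (\cite[Lemma~3.27]{BS}, see also \cite[Section~3]{CGS}), and $\TMCP^e(K,N)$ with $K>0$ implies $\TMCP^e(0,N)$. We therefore replace $k$ and $K$ by $\min(k,0)$ and $\min(K,0)$. \emph{From now on $k=-\kappa^2\leq0$, $K\leq0$, $0<\Lambda<D_k$ and $X\in\calX(k,K,N)$.} These hypotheses are symmetric under time reversal, so every statement below has a reversed version. Define
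\[
\sn(s)=\frac{\sin \kappa s}{\kappa},\qquad \Theta(s)=\frac2\kappa\tan\frac{\kappa s}2,\qquad \chi(s)=\frac4{\kappa^2}\sin^2\frac{\kappa s}2,\qquad \mfs(s)=\frac{\sinh(s\sqrt{-K/N})}{\sqrt{-K/N}},
\]
with the limiting values $\sn(s)=\Theta(s)=s$, $\chi(s)=s^2$ if $k=0$, and $\mfs(s)=s$ if $K=0$. Put
\begin{equation}\label{eq:constant}
L=\cos^{-2}(\kappa\Lambda/2),\qquad E=(\mfs(\Lambda)/\Lambda)^N,\qquad C=E^3L^{5N}.
\end{equation}
For $k=K=0$ we have $L=E=1$. On $(0,\Lambda]$ the function $\Theta$ is convex, $\Theta^2/\chi$ is non-decreasing, and
\begin{equation}\label{eq:trig}
\sn(s)\leq s\leq\Theta(s)\leq L\sn(s),\quad \chi\leq\Theta^2\leq L\chi,\quad \chi'=2\sn,\quad \frac{\chi'}{\chi}=\frac2\Theta,\quad \frac{\Theta'}{\Theta}=\frac1{\sn}.
\end{equation}

\subsection{Timelike sectional curvature bounds}
We use the global $\TCBA(k)$-condition in the following form. If $p,q$ lie on the sides of a timelike triangle with sides shorter than $D_k$, and $\bar p,\bar q$ are the corresponding points of a comparison triangle in the model plane $\mathbb L^2(k)$, then $\tau(p,q)\geq\bar\tau(\bar p,\bar q)$. In particular, $\bar p\ll\bar q$ implies $p\ll q$.

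Geodesics of length less than $D_k$ are unique \cite[Proposition~4.8]{BNR}. If $z\ll p$ or $p\ll z$, let $|zp|$ be their time separation. For $|zp|\leq\Lambda$ let $\gamma^z_p(s)$ be the point of the geodesic $[z,p]$ at time separation $s$ from $z$. This point depends continuously on $(p,s)$ for $0<s<|zp|$, by uniqueness, the continuity of $\tau$ and the compactness of causal diamonds. For $t\in(0,1]$ we define two contractions with centre $z$:
\[
G^z_tp:=\gamma^z_p(t|zp|),\qquad H^z_tp:=\gamma^z_p\bigl(\Theta^{-1}(t\,\Theta(|zp|))\bigr).
\]
They agree if $k=0$. In general $G^z_tp$ lies between $z$ and $H^z_tp$, since $\Theta$ is convex.

\begin{lemma}\label{lem:order}
Let $z\ll p\ll p'$ with $|zp'|\leq\Lambda$, and let $r=\Theta(|zp|)^2/\Theta(|zp'|)^2$. Then for all $t\in(0,1]$,
\[
H^z_{rt}\,p'\ll H^z_t\,p\ll H^z_t\,p'.
\]
\end{lemma}

\begin{proof}
It suffices to check this in a comparison triangle. In polar coordinates $(s,\varphi)$ around $\bar z$, $0<s<D_k$, the metric of $\mathbb L^2(k)$ is $-ds^2+\sn(s)^2d\varphi^2$. With $U=\Theta(s)e^{\varphi}$ and $V=\Theta(s)e^{-\varphi}$ it is conformal to $-dU\,dV$. So $\ll$ is the strict coordinatewise order, and $H^{\bar z}_t$ is multiplication by $t$. We may take $\bar p'=(T,T)$ and $\bar p=(U,V)$ with $0<U,V<T$. Then $rT=UV/T<\min(U,V)$, which gives both relations.
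\end{proof}

Given a diamond $I=I(x,y)$ with $T=\tau(x,y)\leq\Lambda$, we write
\[
P=\tau(x,\cdot),\qquad Q=\tau(\cdot,y).
\]
Along a geodesic in $I$ with arclength parameter $\sigma$,
\begin{equation}\label{eq:semiconcave}
\chi(P)-\sigma^2\quad\text{and}\quad\chi(Q)-\sigma^2\quad\text{are concave.}
\end{equation}
Indeed, on any subinterval $\chi(P)$ dominates the corresponding function $\bar\chi$ of the comparison triangle, with equality at the endpoints, and $\bar\chi''=2-\kappa^2\bar\chi\leq2$. Hence $P$ and $Q$ are monotone and locally Lipschitz along such geodesics, and we may use them as variables of integration.

The next lemma is a case of the first variation formula, cf.\ \cite[Theorem~3.6]{BBCGRR}. We include the short proof.

\begin{lemma}\label{lem:variation}
For $q\in I$, let $q^-_t\in[x,q]$ and $q^+_s\in[q,y]$ be the points at time separations $t$ and $s$ from $q$. Then
\[
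\lim_{s\searrow0}\frac{P(q^+_s)-P(q)}{s}=\lim_{t\searrow0}\frac{Q(q^-_t)-Q(q)}{t}=:c(q)\in[1,\infty].
\]
The function $c$ is Borel, and
\begin{equation}\label{eq:cosine}
2\sn(P)\sn(Q)\,c\geq\chi(T)-\chi(P)-\chi(Q)\quad\text{on }I.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(t,s)=\tau(q^-_t,q^+_s)$, and let $c(t,s)$ be the hyperbolic cosine of the angle at $\bar q$ in a comparison triangle for $\triangle q^-_tqq^+_s$. By the law of cosines,
\[
2\sn(t)\sn(s)\,c(t,s)=\chi(\ell(t,s))-\chi(t)-\chi(s)+\tfrac{\kappa^2}2\chi(t)\chi(s).
\]
By triangle comparison, $c(t,s)$ is non-increasing in both variables. Letting $s\to0$ in the formula gives
\[
a(t):=\sup_s c(t,s)=\lim_{s\searrow0}\frac{\ell(t,s)-t}{s}.
\]
The reverse triangle inequality gives $\ell(t,s)-t\geq\ell(t',s)-t'$ for $t'<t$, so $a$ is non-decreasing. Hence the first limit in the statement, which is $a(P(q))$, equals $\sup_{t,s}c(t,s)$. By symmetry so does the second. Finally, $c$ is a pointwise limit of continuous functions, and \eqref{eq:cosine} follows from $c(q)\geq c(P(q),Q(q))$.
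\end{proof}

Thus one and the same function $c$ gives, almost everywhere along each geodesic,
\begin{equation}\label{eq:derivatives}
\frac{dQ}{dP}=-c\ \text{ on geodesics starting at }x,\qquad \frac{dP}{dQ}=-c\ \text{ on geodesics ending at }y.
\end{equation}

\subsection{Timelike measure contraction property and integration along geodesics}
Let $U_N=\exp(-\mathrm{Ent}(\cdot\,|\,\mfm)/N)$. The $\TMCP^e(K,N)$-condition \cite{CM} asks the following. If $\mu_0$ is a compactly supported probability measure of finite entropy concentrated on $I^-(z)$, then there is an $\ell^p$-geodesic $(\mu_t)$ from $\mu_0$ to $\delta_z$ with
\[
U_N(\mu_{1-t})\geq\frac{\mfs(t\theta)}{\mfs(\theta)}\,U_N(\mu_0),\qquad\theta=\|\tau(\cdot,z)\|_{L^2(\mu_0)}.
\]

Fix $z\in X$. A \emph{star-shaped set with centre $z$} is a Borel set $U$ of finite measure, contained in $I^+(z)$ or in $I^-(z)$, on which $|z\,\cdot|\leq\Lambda$, and such that $G^z_tU\subset U$ for all $t\in(0,1]$. For a Borel function $w$ on $U$ define
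\[
\calA_zw(p):=\int_0^1w(G^z_tp)\,t^{N-1}dt=|zp|^{-N}\int_0^{|zp|}w(\gamma^z_p(s))\,s^{N-1}ds.
\]
The following lemma replaces the needle decomposition used in \cite{CGS}, and is the reason why branching is harmless. It is an integrated form of d'Alembert comparison, cf.\ \cite{Octet}.

\begin{lemma}\label{lem:ray}
Let $U$ be star-shaped with centre $z$.
\begin{enumerate}
\item[(i)] For every Borel set $B$ we have $t^N\mfm\bigl(U\cap(G^z_t)^{-1}B\bigr)\leq E\,\mfm(B)$.
\item[(ii)] Let $w,w'\colon U\to[0,\infty]$ be Borel. If $\calA_zw\leq\calA_zw'$ on $U$ and $\calA_zw'$ is integrable, then $\int_Uw\,d\mfm\leq E\int_Uw'\,d\mfm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_t=G^z_t$. Let $W(s)=(s/\mfs(s))^N\in[E^{-1},1]$ and $\mfm_z=W(|z\,\cdot|)\,\mfm\llcorner_U$. Let $S\subset U$ be compact with $\mfm(S)>0$, and let $\mu_0$ be the normalized restriction of $\mfm$ to $S$. An $\ell^p$-geodesic ending at a Dirac mass moves mass along geodesics at constant speed, so $\mu_{1-t}$ is concentrated on $G_tS$. By Jensen's inequality $U_N(\mu_{1-t})^N\leq\mfm(G_tS)$, and therefore
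\[
W(t\theta)\,\mfm(G_tS)\geq t^NW(\theta)\,\mfm(S)\quad\text{for some }\theta\in[\min_S|z\,\cdot|,\max_S|z\,\cdot|].
\]
Cut the preimage of a Borel set into thin shells according to the value of $|z\,\cdot|$. Distinct shells have disjoint images under $G_t$. Applying the last inequality to compact subsets of the shells, and letting their thickness tend to $0$, we get
\begin{equation}\label{eq:push}
t^N(G_t)_\#\mfm_z\leq\mfm_z.
\end{equation}
This implies (i).

For (ii) we may assume that $w'$ is integrable and, by monotone convergence, that $w$ is bounded. Put $v=w'-w$ and $\phi=\calA_zv$. Then $\phi$ is non-negative and integrable, and almost everywhere
\[
\phi-t^N\phi\circ G_t=\int_t^1(v\circ G_r)\,r^{N-1}dr.
\]
By \eqref{eq:push}, the left-hand side has non-negative $\mfm_z$-integral. As $r\to1$ we have $v\circ G_r\to v$ in $L^1(\mfm_z)$: this is clear for bounded continuous functions, and extends to all of $L^1$ by density and \eqref{eq:push}. Dividing by $1-t$ and letting $t\to1$ gives $\int v\,d\mfm_z\geq0$, which implies (ii).
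\end{proof}

By Lemma~\ref{lem:order}, $G^z_t$ maps $I(z,y)$ into $I(z,H^z_ty)$. So (i) gives a bound for aligned diamonds:
\begin{equation}\label{eq:aligned}
t^N\mfm(I(z,y))\leq E\,\mfm(I(z,H^z_ty))\qquad\text{if }0<\tau(z,y)\leq\Lambda.
\end{equation}

\section{Enlargements of chronological diamonds}

In this section we prove Theorem~\ref{thm:main1}. We begin with the spaces that show its sharpness.

\begin{example}\label{ex:sharp}
Let $N\geq2$. Consider the half-plane $X=\{(u,v):u\geq v\}$ with the Minkowski metric $-du\,dv$ and the measure $\mfm=(u-v)^{N-2}du\,dv$. It is the Lorentzian product of $\RR$ and a closed half-line, and a convex subset of the Minkowski plane. So it is a globally hyperbolic, regular, timelike non-branching Lorentzian length space with the global $\TCBA(0)$-condition. The map $G^z_t$ is a homothety with Jacobian $t^2$, and it multiplies $u-v$ by at least $t$. Hence it lowers the entropy by at least $N\log t$, in the sense that $U_N((G^z_t)_\#\mu_0)\geq t\,U_N(\mu_0)$, and so $X\in\calX(0,0,N)$. The diamonds $I_\rho=I((0,0),(\rho^2,1))$, $\rho\geq1$, are nested and have timelike diameter $\rho$. Their measure is
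\[
\mfm(I_\rho)=\int_0^1\frac{(\rho^2-v)^{N-1}}{N-1}\,dv=\frac{\rho^{2N}-(\rho^2-1)^N}{N(N-1)}.
\]
Thus $\mfm(I_\rho)=F_N(\rho)\,\mfm(I_1)$.

For $1<N<2$ take the time axis $(0,\infty)$ with the measure $s^{N-1}ds$, which belongs to $\calX(0,0,N)$ for the same reason. As $a\searrow0$, the ratio $\mfm(I(a,a+\rho))/\mfm(I(a,a+1))$ tends to $\rho^N$.
\end{example}

Write $f(R)=R^N-(R-1)^N$ for $R\geq1$. The main step is to bound the measure gained by moving the lower vertex in terms of the measure of a still smaller diamond.

\begin{proposition}\label{prop:key}
Let $N\geq2$, let $x_2\ll x_1\ll y_1$, and let $y_2=y_1$ or $y_2\gg y_1$. Assume $\tau(x_2,y_2)\leq\Lambda$, and put
\[
R_1=\frac{\Theta(\tau(x_1,y_2))^2}{\Theta(\tau(x_1,y_1))^2},\qquad R_2=\frac{\Theta(\tau(x_2,y_2))^2}{\Theta(\tau(x_1,y_2))^2}.
\]
Then
\[
\mfm\bigl(I(x_2,y_2)\setminus I(x_1,y_2)\bigr)\leq E^3L^{N-1}R_1^{N-1}\bigl(L^Nf(R_2)-1\bigr)\,\mfm(I(x_1,y_1)).
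\]
\end{proposition}

The proof uses the following notion.

\begin{definition}
For $\delta\in(0,1)$ and $\eps>0$, let $\psi(s)=\delta\eps^{-\delta}s^{\delta-1}$ for $0<s<\eps$ and $\psi(s)=0$ otherwise, so that $\int\psi=1$. For a diamond $I=I(x,y)$ with $\eps<T=\tau(x,y)\leq\Lambda$, the \emph{flux density} $w$ and the \emph{depth} $d$ are the functions on $I$ given by
\[
w=\psi(P)\sn(Q)\,c,\qquad d=1-\frac{\chi(Q)}{\chi(T)}\in(0,1).
\]
We set $w=0$ wherever $\psi(P)=0$, and outside $I$.
\end{definition}

For small $\eps$, one should think of $w\,\mfm$ as the flux through the light cone of $x$ of the geodesics heading to $y$. By \eqref{eq:derivatives}, $w$ can be integrated both along geodesics to $y$ and along geodesics from $x$. The first two lemmas below use the former, and the third uses the latter.

\begin{lemma}\label{lem:total}
We have $\int w\,d\mfm\leq EN\,\mfm(I)$.
\end{lemma}

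\begin{proof}
For $p\ll y$ with $Q(p)\leq\Lambda$, \eqref{eq:derivatives} and $\sn(Q)\leq Q$ give
\begin{equation}\label{eq:ybound}
\calA_yw(p)=Q(p)^{-N}\int_{[p,y]\cap I}\psi(P)\sn(Q)\,Q^{N-1}\,|dP|\leq1.
\end{equation}
The constant function $N$ has $\calA_yN=1$, so Lemma~\ref{lem:ray}(ii) applies with $U=I$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $x'\ll x\ll y$ with $T'=\tau(x',y)\leq\Lambda$, and let $R=\Theta(T')^2/\Theta(T)^2$. There are numbers $1\leq\beta\leq\alpha$ with $\alpha\beta=R$, independent of $\eps$ and $\delta$, such that with
\[
\Omega(u):=L^N\min\Bigl\{\alpha,\frac{\beta}{1-u}\Bigr\}^N-1
\]
we have, as $\eps\to0$,
\[
\mfm\bigl(I(x',y)\setminus I\bigr)\leq(1+o(1))\,\frac{EL}{N}\int\Omega(d)\,w\,d\mfm.
\]
\end{lemma}

\begin{proof}
Write $H_t=H^y_t$; we use Lemma~\ref{lem:order} in its reversed form. Let $t_*=\sup\{t:x\ll H_tx'\}$. Lemma~\ref{lem:order} gives $t_*\geq1/R$. If $x\ll H_tx'$ then $\tau(H_tx',y)<T$, so $t_*\leq R^{-1/2}$. Hence $\alpha:=1/t_*$ and $\beta:=Rt_*$ satisfy $1\leq\beta\leq\alpha$ and $\alpha\beta=R$.

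Let $p\in I(x',y)\setminus I$. Put $t_0=\sup\{t:H_tp\in I\}$ and $Q_0=Q(H_{t_0}p)$. The geodesic $[p,y]$ meets $I$ exactly where $0<Q<Q_0$, and along this part $P$ runs through all of $(0,T)$. With $r=\Theta(Q(p))^2/\Theta(T')^2$, Lemma~\ref{lem:order} reads
\[
H_tx'\ll H_tp\ll H_{rt}x'.
\]
The first relation gives $t_0\geq t_*$. The second gives $rt_0\leq t_*$, that is, $t_0\Theta(Q(p))^2\leq\beta\,\Theta(T)^2$. Since $\Theta(Q_0)=t_0\Theta(Q(p))$ and $\Theta$ is convex, we obtain
\[
\frac{Q(p)}{Q_0}\leq\frac1{t_0}\leq\min\Bigl\{\alpha,\ \beta\,\frac{\Theta(T)^2}{\Theta(Q_0)^2}\Bigr\}.
\]
On $[p,y]\cap I$ we have $\Theta(T)^2/\Theta(Q_0)^2\leq L\chi(T)/\chi(Q)=L/(1-d)$. Therefore
\begin{equation}\label{eq:exit}
\Omega(d)\geq\bigl(Q(p)/Q_0\bigr)^N-1\quad\text{on }[p,y]\cap I.
\end{equation}

Define $t_\eps\in(0,1)$ by $\tau(x,H_{t_\eps}x)=\eps$, so that $t_\eps\to1$ as $\eps\to0$. If $q\in I$ and $t\leq t_\eps$, then $H_tx\ll H_tq$, so $P(H_tq)\geq\eps$. Moreover $Q(H_tq)\geq tQ(q)$ for all $t$. Letting $q$ tend to $H_{t_0}p$ along $[p,y]$, we see that $Q\geq t_\eps Q_0$ at all points of $[p,y]\cap I$ where $P<\eps$. Together with \eqref{eq:exit} and $\sn(Q)\geq Q/L$, this yields
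\begin{align*}
Q(p)^N\calA_y(\Omega(d)w)(p)&=\int_{[p,y]\cap I}\Omega(d)\,\psi(P)\sn(Q)\,Q^{N-1}|dP|\\
&\geq\frac{t_\eps^N}{L}\bigl(Q(p)^N-Q_0^N\bigr)=\frac{Nt_\eps^N}{L}\,Q(p)^N\calA_y\mathbf 1_{I(x',y)\setminus I}(p).
\end{align*}
For $p\in I$ the last average vanishes, so the inequality between the two averages holds on all of $U=I(x',y)$. By \eqref{eq:ybound}, $\calA_y(\Omega(d)w)$ is bounded. Lemma~\ref{lem:ray}(ii) concludes the proof.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $N\geq2$, let $x\ll y_1$, and let $y_2=y_1$ or $y_2\gg y_1$, with $\tau(x,y_2)\leq\Lambda$. Denote by $T_i,Q_i,c_i,w_i,d_i$ the objects associated with $I(x,y_i)$, and put $R=\Theta(T_2)^2/\Theta(T_1)^2$. Let $\Omega\colon[0,1)\to[0,\infty)$ be bounded and non-decreasing. Given $\eta\in(0,1)$, put
\[
\nu=\frac{N-2+\delta}{1-\eta},\qquad\Omega_\nu=(\nu+1)\int_0^1\Omega(u)\,u^\nu du.
\]
Then for all sufficiently small $\eps$,
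\[
\int\Omega(d_2)\,w_2\,d\mfm\leq E\,R\,(LR)^\nu\,\Omega_\nu\int w_1\,d\mfm.
\]
\end{lemma}

\begin{proof}
The set $U=I(x,y_2)\cap\{P<\eps\}$ is star-shaped with centre $x$, and both $w_i$ vanish outside it. Fix $p\in U$, and regard all functions along $[x,p]$ as functions of the arclength $s=P$. Let $s_2=P(p)$, and let $s_1\in(0,s_2]$ be the length of $[x,p]\cap I(x,y_1)$. The function $d_i$ extends to a continuous, strictly increasing function on $[0,s_i]$ with $d_i(0)=0$. If $s_1<s_2$, then $d_1(s_1)=1$. By \eqref{eq:derivatives},
\begin{equation}\label{eq:dprime}
\chi(T_i)\,d_i'=2\sn(Q_i)\,c_i\quad\text{almost everywhere.}
\end{equation}

\emph{Step 1: $d_i(s)/s^{1-\eta}$ is non-decreasing.} On $I(x,y_i)$ we have
\[
\chi(T_i)d_i\geq\chi(T_i)-\chi(T_i-P)\geq aP,
\]
where $a>0$ depends only on $k,T_1,T_2$. If $\eps\leq a\eta$, then $\chi(P)\leq P^2\leq\eta\,\chi(T_i)d_i$ where $P<\eps$. So \eqref{eq:cosine} gives
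\begin{equation}\label{eq:pointwise}
2P\sn(Q_i)\,c_i\geq(1-\eta)\,\chi(T_i)\,d_i\quad\text{on }U\cap I(x,y_i).
\end{equation}
By \eqref{eq:dprime} this means $s\,d_i'\geq(1-\eta)d_i$, as claimed.

\emph{Step 2: $d_2\leq d_1\leq LR\,d_2$ on $[0,s_1]$.} This is trivial if $y_1=y_2$. Otherwise let $q\in I(x,y_1)$ and $r=\Theta(Q_1(q))^2/\Theta(Q_2(q))^2$. Lemma~\ref{lem:order} with centre $q$ gives
\[
P(H^q_{rt}y_2)\leq P(H^q_ty_1)\leq P(H^q_ty_2).
\]
Subtract $P(q)$, divide by $t$ and let $t\to0$. Since $\tau(q,H^q_ty_i)=t\,\Theta(Q_i(q))+o(t)$, Lemma~\ref{lem:variation} yields
\[
\frac{c_2}{\Theta(Q_2)}\leq\frac{c_1}{\Theta(Q_1)}\qquad\text{and}\qquad\Theta(Q_1)\,c_1\leq\Theta(Q_2)\,c_2.
\]
By \eqref{eq:trig}, the first inequality says that $-(\log\chi(Q_2))'\leq-(\log\chi(Q_1))'$. It integrates to $d_2\leq d_1$, which is a form of Ptolemy's inequality, cf.\ \cite{RXZ}. The second gives $\chi(T_1)d_1'\leq L\chi(T_2)d_2'$. As $\chi(T_2)/\chi(T_1)\leq R$, the claim follows. In particular $d_2(s_2)\leq d_1(s_1)$, whether or not $s_1=s_2$.

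\emph{Step 3: comparison of averages.} Let $g_i=(d_i^{-1})^{N-2+\delta}$ on $(0,d_i(s_i)]$, where $d_i^{-1}$ is the inverse function. Let $b=\frac12\delta\eps^{-\delta}s_2^{-N}$. Substituting $u=d_i(s)$ and using \eqref{eq:dprime},
\[
\calA_x(\Omega(d_2)w_2)(p)=b\,\chi(T_2)\int_0^{d_2(s_2)}\Omega\,g_2\,du,\qquad \calA_xw_1(p)=b\,\chi(T_1)\int_0^{d_1(s_1)}g_1\,du.
\]
By Step 1, $g_2(u)/u^\nu$ is non-increasing, and it remains so when extended by zero to $(0,1)$. Chebyshev's integral inequality for the probability measure $(\nu+1)u^\nu du$ therefore gives
\[
\int_0^{d_2(s_2)}\Omega\,g_2\,du\leq\Omega_\nu\int_0^{d_2(s_2)}g_2\,du.
\]
For $u\leq d_2(s_2)\leq d_1(s_1)$, Steps 1 and 2 give
\[
g_2(u)\leq(LR)^\nu g_2\bigl(u/(LR)\bigr)\leq(LR)^\nu g_1(u).
\]
Hence $\calA_x(\Omega(d_2)w_2)\leq R(LR)^\nu\,\Omega_\nu\,\calA_xw_1$ on $U$.

To apply Lemma~\ref{lem:ray}(ii), it remains to check that $\calA_xw_1$ is integrable. By Step 2 and \eqref{eq:pointwise}, up to constants independent of $p$,
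\[
\calA_xw_1(p)\lesssim s_2^{\delta-2}d_1(s_1)\lesssim P(p)^{\delta-2}d_2(p)\lesssim w_2(p),
\]
and $w_2$ is integrable by Lemma~\ref{lem:total}.
\end{proof}

We also need three elementary properties of $f$.

\begin{lemma}\label{lem:f}
Let $N\geq2$.
\begin{enumerate}
\item[(i)] $f$ is increasing, $f(R)/R^N$ is decreasing, and $f(R)\geq R^{N-1}$.
\item[(ii)] If $1\leq\beta\leq\alpha$, then
\[
(N-1)\int_0^1\min\Bigl\{\alpha,\frac\beta{1-u}\Bigr\}^Nu^{N-2}du=\alpha^N-(\alpha-\beta)^N\leq f(\alpha\beta).
\]
\item[(iii)] $f(R_1)+R_1^{N-1}(f(R_2)-1)\leq f(R_1R_2)$ for all $R_1,R_2\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), split the integral at $u=1-\beta/\alpha$. The two parts equal $\beta(\alpha-\beta)^{N-1}$ and $\alpha^N-\alpha(\alpha-\beta)^{N-1}$. Since $f(R)=N\int_0^1(R-u)^{N-1}du$ and $\beta\leq\beta^{N-1}$,
\[
\alpha^N-(\alpha-\beta)^N=N\int_0^1\beta(\alpha-\beta u)^{N-1}du\leq N\int_0^1(\alpha\beta-\beta^2u)^{N-1}du\leq f(\alpha\beta).
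\]
For (iii), the function $h(u)=(R_2-u)^{N-1}-(1-u)^{N-1}$ is non-increasing on $[0,1]$. Hence
\[
f(R_1R_2)-f(R_1)=NR_1^{N-1}\int_0^1h(u/R_1)\,du\geq NR_1^{N-1}\int_0^1h(u)\,du=R_1^{N-1}(f(R_2)-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:outer} to $x_2\ll x_1\ll y_2$, so that $\alpha\beta=R_2$. Then apply Lemma~\ref{lem:flux} with $x=x_1$ and the resulting $\Omega$, and finally Lemma~\ref{lem:total} to $I(x_1,y_1)$. Letting $\eps\to0$, we obtain
\[
\mfm\bigl(I(x_2,y_2)\setminus I(x_1,y_2)\bigr)\leq E^3L\,R_1(LR_1)^\nu\,\Omega_\nu\,\mfm(I(x_1,y_1)).
\]
Now let $\eta,\delta\to0$. Then $\nu\to N-2$ and $\Omega_\nu\to\Omega_{N-2}$, and $\Omega_{N-2}\leq L^Nf(R_2)-1$ by Lemma~\ref{lem:f}(ii).
\end{proof}

For $N<2$ the situation is different, because the diamonds are one-dimensional.

\begin{proposition}\label{prop:onedim}
If $N<2$ and $0<\tau(x,y)\leq\Lambda$, then $I(x,y)\subset[x,y]$.
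\end{proposition}

\begin{proof}
Otherwise there is $q\in I(x,y)$ with $e:=T-P(q)-Q(q)>0$. By continuity, choose $0<s_1<s_2<Q(q)$ such that $P+Q<T-e/2$ at $\gamma^y_q(s)$ for all $s\in[s_1,s_2]$. Consider the points $p=\gamma^y_z(s)$ with $z\in[x,q]$ and $s\in[s_1,s_2]$. They satisfy $Q(p)=s$. As $z$ moves from $x$ to $q$, the value $P(p)$ varies continuously from $T-s$ to less than $T-s-e/2$. Hence the pairs $(\chi(P(p)),Q(p))$ fill a non-degenerate rectangle.

For $0<h<s_1/2$, let $D_p=I(p,\gamma^y_z(s-h))\subset I(x,y)$. The point $p$ is at time separation at least $Q(q)-s_2>0$ from $z$. So \eqref{eq:semiconcave}, applied along $[z,y]$, shows that on $D_p$ both $\chi(P)$ and $Q$ differ by $O(h)$ from their values at $p$, uniformly in $p$. Choosing the points $p$ according to a grid in the rectangle, we find at least a constant times $h^{-2}$ pairwise disjoint diamonds $D_p$ for small $h$.

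By Lemma~\ref{lem:order}, every $I(p,y)$ contains the fixed diamond $I_0=I(H^y_rx,y)$, where $r=\Theta(s_1)^2/\Theta(T)^2$. By \eqref{eq:aligned},
\[
\mfm(D_p)\geq E^{-1}\bigl(h/\Theta(\Lambda)\bigr)^N\mfm(I_0).
\]
Since $\mfm(I_0)>0$ and $\mfm(I(x,y))<\infty$, the quantity $h^{N-2}$ stays bounded as $h\to0$. This contradicts $N<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Sharpness was shown in Example~\ref{ex:sharp}. Write $I_i=I(x_i,y_i)$. We may move $x_1$ and $y_1$ slightly into $[x_1,y_1]$, since this shrinks $I_1$ and $F_N$ is continuous. So we assume $x_2\ll x_1\ll y_1\ll y_2$. Define $R_1,R_2$ as in Proposition~\ref{prop:key}. By \eqref{eq:trig}, $R:=R_1R_2\leq L^2\rho^2$.

If $N<2$, all four vertices lie on one geodesic by Proposition~\ref{prop:onedim}. Using \eqref{eq:aligned} with centres $y_2$ and $x_1$, we get
\[
\mfm(I_2)\leq E^2R^{N/2}\mfm(I_1)\leq E^2L^N\rho^N\mfm(I_1).
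\]

Let $N\geq2$ and $C_0=E^3L^{N-1}\geq1$. The reversed Proposition~\ref{prop:key}, applied with coinciding lower vertices, gives
\[
\mfm\bigl(I(x_1,y_2)\setminus I_1\bigr)\leq C_0\bigl(L^Nf(R_1)-1\bigr)\,\mfm(I_1).
\]
We add $\mfm(I_1)$ and the bound of Proposition~\ref{prop:key} for $I_2\setminus I(x_1,y_2)$. By Lemma~\ref{lem:f}(iii) and (i),
\begin{align*}
\frac{\mfm(I_2)}{\mfm(I_1)}&\leq C_0\Bigl(L^N\bigl[f(R_1)+R_1^{N-1}(f(R_2)-1)\bigr]+(L^N-1)R_1^{N-1}\Bigr)\\
&\leq C_0(2L^N-1)f(R)\leq C_0L^{2N}f(L^2\rho^2)\leq E^3L^{5N}f(\rho^2).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:hypotheses}
The anti-de Sitter example in \cite[Section~3]{CGS} lies in $\calX(k,K,N)$ for $k<0$, $K\leq-k$ and $N\geq2$. It contains pairs of diamonds with $\rho\leq 2$ whose ratio of measures tends to infinity as the larger diameter tends to $D_k$. Hence the range $\Lambda<D_k$ cannot be enlarged. Rescaling that example shows that $\TMCP^e(0,2)$ alone gives no doubling constant, however small $\Lambda$ is. Finally, the time axis $\RR$ with the measure $e^{as}ds$, $a>0$, satisfies $\TCBA(0)$ and $\TMCP^e(0,N)$, while $\mfm(I(0,2))/\mfm(I(0,1))=1+e^a$. So the condition on the reversed structure is needed as well.
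\end{remark}

\section{Separated sets, nets and compactness}

Summing Theorem~\ref{thm:main1} over a disjoint family gives an explicit form of \cite[Theorem~1.2]{CGS}, again for all $\Lambda<D_k$ and without non-branching.

\begin{corollary}\label{cor:packing}
Let $0<\eps\leq\Lambda$. A chronological diamond of timelike diameter at most $\Lambda$ contains at most $C\,F_N(\Lambda/\eps)$ pairwise disjoint chronological diamonds of timelike diameter at least $\eps$.
\end{corollary}

\subsection{Compactness for the distinction metric}
The Gromov--Hausdorff distance of \cite{MiS} is the infimum, over all correspondences, of the distortion of $\tau$. The \emph{distinction pseudometric} of a causal diamond $J$ is
\[
\Delta(p,q)=\sup_{z\in J}\max\bigl\{|\tau(p,z)-\tau(q,z)|,\ |\tau(z,p)-\tau(z,q)|\bigr\}.
\]
Since $J$ is compact and $\tau$ is continuous, identifying points with $\Delta=0$ yields a bounded Lorentzian metric space. We use the precompactness theorem of \cite{MiS}: a sequence of such spaces has a convergent subsequence if $\tau$ is uniformly bounded and, for each $\eps>0$, they can be covered by a uniformly bounded number of $\Delta$-balls of radius $\eps$. Thus Theorem~\ref{thm:main2} follows from the next proposition.

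\begin{proposition}
Let $0<\tau(x,y)\leq\Lambda$ and $0<\eps<\Lambda$. Put $t=\Theta(\eps)^2/\Theta(\Lambda)^2$ and $M=C\,F_N(\Lambda/(t\eps))$. Then $J=J(x,y)$ is a union of at most $(M+1)^2$ sets of $\Delta$-diameter at most $2\eps$.
\end{proposition}

\begin{proof}
For $p\in J$ with $\tau(p,y)>\eps$, let $p^+=H^p_ty$ and $D_p=I(p,p^+)\subset I(x,y)$. Then $\diam^\tau(D_p)\geq t\eps$. By Corollary~\ref{cor:packing}, there is a maximal disjoint family of such diamonds, with at most $M$ members.

Suppose that $D_p\cap D_q\neq\varnothing$, so that $p\ll q^+$. Let $z\in J$ with $\tau(q,z)>\eps$, and put $z'=\gamma^q_z(\eps)$. Lemma~\ref{lem:order}, applied to $q\ll z'\ll y$, gives $q^+\ll z'$. Hence $p\ll z'$ and $\tau(p,z)\geq\tau(q,z)-\eps$. The latter is trivially true if $\tau(q,z)\leq\eps$. By symmetry, $|\tau(p,\cdot)-\tau(q,\cdot)|\leq\eps$ on $J$.

Group the points $p$ according to a member of the maximal family that $D_p$ meets. The points with $\tau(p,y)\leq\eps$ form one more group, and for them $\tau(p,\cdot)\leq\eps$ on $J$. This splits $J$ into at most $M+1$ sets, within each of which the functions $\tau(p,\cdot)$ differ by at most $2\eps$. Intersecting with the analogous sets for the reversed structure proves the claim.
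\end{proof}

\subsection{Diamonds without small nets}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
For $0<\mu\leq1/20$, let $M$ be the radial plane of the Schwarzschild exterior, that is, $\RR^2$ with the metric
\[
g=A\,(-dt^2+d\xi^2),\qquad A=1-\frac\mu r,\qquad\xi=r+\mu\log\Bigl(\frac r\mu-1\Bigr),\quad r>\mu.
\]
Let $X=M\times\RR$, with the metric $g+d\zeta^2$ and the measure $r^2\,d\mathrm{vol}$.

\emph{Step 1: $X\in\calX(0,0,5)$.} The space $X$ is conformal to the Lorentzian product of $\RR$ with $(\RR^2,h)$, where $h=d\xi^2+A^{-1}d\zeta^2$. Since $(\log A)'=\mu/r^2$ decreases with $\xi$, the function $A^{-1/2}$ is convex. So $h$ is complete and has non-positive curvature. Hence $X$ is globally hyperbolic. Timelike curves are graphs of curves of $h$-speed less than $1$. Geodesic interpolation in $h$ preserves this property, so any two timelike curves with the same endpoints are homotopic through timelike curves.

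The curvature of $M$ is $\mu/r^3>0$. A timelike plane in $TX$ projects to a timelike plane or to a line in $TM$, so its sectional curvature is non-negative. By the Lorentzian Cartan--Hadamard theorem \cite{EG}, these properties imply that timelike related points are joined by unique geodesics, depending continuously on their endpoints. For a globally hyperbolic spacetime with such geodesics, non-negative timelike sectional curvature implies the global $\TCBA(0)$-condition \cite[Theorem~2.11 and Section~3]{BKOR}.

Moreover, $\Ric=\mu r^{-3}g$ and $\Hess r=\frac12\mu r^{-2}g$. So the $5$-Bakry--\'Emery tensor $\Ric-2r^{-1}\Hess r$ vanishes. This gives $\TMCP^e(0,5)$ in both time directions \cite[Theorem~3.1 and Proposition~3.12]{CM}.

\emph{Step 2: the diamond.} We have $A<1$ and $A=\frac\mu r e^{(\xi-r)/\mu}\leq e^{\xi/\mu}$. At $\xi=0$ we have $r>5\mu/4$, so $A>1/5$ there. In the product, $(a,\zeta)\leq(b,\zeta')$ if and only if $a\leq b$ and $\tau_M(a,b)\geq|\zeta-\zeta'|$, and then $\tau^2=\tau_M^2-|\zeta-\zeta'|^2$.

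In the coordinates $(t,\xi,\zeta)$, let $I=I((-4,0,0),(4,0,0))$. Then $\diam^\tau(I)\leq8$. Let $p=(0,-1)\in M$. Since $(-1,0)\leq p\leq(1,0)$, the point $p$ is at time separation at least $3/\sqrt5>1$ from $(\pm4,0)$. Hence $\{p\}\times[-1,1]\subset I$.

\emph{Step 3: small diamonds cover little of this segment.} Suppose that $J((a,\zeta_a),(b,\zeta_b))$ contains two points of $\{p\}\times\RR$ whose $\zeta$-coordinates differ by more than $4\mu$. Then
\[
\tau_M(a,p)>2\mu,\qquad\tau_M(p,b)>2\mu,\qquad|\zeta_a-\zeta_b|\leq\tau_M(a,p)+\tau_M(p,b).
\]
Put $u=t-\xi$ and $v=t+\xi$, so that $u(p)=1$ and $v(p)=-1$. By the Cauchy--Schwarz inequality, a causal curve in $\{u\geq-1,\ v\leq-1\}$ has length at most
\[
\Bigl(\int_{-1}^\infty e^{-u/(2\mu)}du\int_{-\infty}^{-1}e^{v/(2\mu)}dv\Bigr)^{1/2}=2\mu.
\]
So $[a,p]$ contains a point $a'$ with $u(a')=-1$ and $\tau_M(a',p)\leq2\mu$. As $v(a')\leq-1$, we have $a'\leq(-1,0)$. Symmetrically, $[p,b]$ contains a point $b'\geq(1,0)$ with $\tau_M(p,b')\leq2\mu$. Thus $\tau_M(a',b')\geq2/\sqrt5$, and
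\[
\tau_M(a,b)\geq\tau_M(a,p)+\tau_M(p,b)+\frac2{\sqrt5}-4\mu.
\]
The timelike diameter of the diamond is therefore at least $\tau_M(a,b)-|\zeta_a-\zeta_b|\geq2/\sqrt5-4\mu>1/2$.

Consequently, every $\frac12$-net for $I$ needs at least $1/(2\mu)$ elements to cover $\{p\}\times[-1,1]$. It remains to choose $\mu\leq1/(2n)$.
\end{proof}

\end{document}
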